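\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\HT}{\mathcal{H}_{\sT}}
\newcommand{\HR}{\mathcal{H}_{\sR}}
\newcommand{\WT}{\mathcal{W}_{\sT}}
\newcommand{\WR}{\mathcal{W}_{\sR}}
\newcommand{\LT}{\mathcal{L}_{\sT}}
\newcommand{\LR}{\mathcal{L}_{\sR}}
\newcommand{\BT}{\mathcal{B}_{\sT}}
\newcommand{\BR}{\mathcal{B}_{\sR}}
\newcommand{\gT}{\gamma_{\sT}}
\newcommand{\gR}{\gamma_{\sR}}
\newcommand{\dG}{d_{\Gamma}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\rot}{\mathsf{r}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\Lloc}{L^2_{\mathrm{loc}}}
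\newcommand{\pair}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\newcommand{\ip}[2]{(#1,#2)_{-1/2}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Curl}{\mathbf{curl}}
\DeclareMathOperator{\ran}{ran}

\title{First-Kind Boundary Integral Equations for the Dirac Operator\\ via Alexander Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
E.~Schulz and R.~Hiptmair showed that the first-kind boundary integral operators for the Dirac operator in a 3D Lipschitz domain are surface Dirac operators for the single-layer inner products. They also showed that these operators are Fredholm of index zero, that their nullity is the sum of the Betti numbers of the boundary, and that the associated mixed problems are well posed. We give a short proof of all these statements. The surface potential is a cochain map from the trace complex to the smooth de Rham complex of the complement of the boundary. An elementary homotopy shows that it is an isomorphism onto the reduced cohomology, which Alexander duality computes. The rest follows from the open mapping theorem and the Riesz representation theorem. No regular decomposition, compact embedding or previously known Hodge decomposition is needed.
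\end{abstract}

\section{Introduction}
Let $\Omega^-\subset\R^3$ be a bounded Lipschitz domain of arbitrary topology. Put
\[
\Gamma:=\partial\Omega^-,\qquad \Omega^+:=\R^3\setminus\overline{\Omega^-},\qquad M:=\R^3\setminus\Gamma .
\]
The Hodge--Dirac operator $\D:=d+\delta$ acts on $\R^8$-valued fields $U=(U_0,\mathbf U_1,\mathbf U_2,U_3)$ through
\[
dU:=(0,\nabla U_0,\Curl\mathbf U_1,\Div\mathbf U_2),\qquad
\delta U:=(-\Div\mathbf U_1,\Curl\mathbf U_2,-\nabla U_3,0).
\]
Thus $d^2=\delta^2=0$ and $\D^2=d\delta+\delta d=-\Delta$. If the $k$th entry of $U$ is read as a $k$-form, then $d$ is the exterior derivative.

E.~Schulz and R.~Hiptmair \cite{SH} reduce two boundary value problems for $\D U=0$ to integral equations of the first kind on $\Gamma$. Their main result identifies the two integral operators with Hodge--Dirac operators on $\Gamma$. It comes with generalized G{\aa}rding inequalities, a description of the kernels, and a well-posedness theorem. We reprove all of this as Theorems~\ref{thm:dirac} and~\ref{thm:solv}.

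\subsection{Related work}
The proof in \cite{SH} works component by component. Mapping properties, jump relations, closed-range properties of surface operators, the dimension count and part of the consistency argument are drawn from the work of X.~Claeys and R.~Hiptmair \cite{CH1,CH2}. The G{\aa}rding inequalities rest on a regular decomposition and Rellich's theorem. Stability comes from the inf-sup theorem of P.~Leopardi and A.~Stern \cite{LS}.

The closest later work is that of E.~Schulz, R.~Hiptmair and S.~Kurz \cite{SHK}, who extend the identification to differential forms on Riemannian manifolds. R.~Hiptmair, D.~Pauly and E.~Schulz \cite{HPS} prove that abstract trace complexes are Fredholm, starting from regular decompositions with compact liftings. Hodge decompositions of trace spaces are studied in \cite{Buffa,BCSh,MMS}.

Several of our ingredients are known. Defining potentials through adjoint traces is the method of M.~Costabel \cite{Costabel}. The commutation of single-layer potentials with derivatives appears in \cite{MS}, and we claim no novelty for the resulting computation in Proposition~\ref{prop:form}; compare \cite{SHK}. Shrinking a Lipschitz domain along a transversal field is used by A.~Ern and J.-L.~Guermond \cite{EG} to build mollifiers. The link between Biot--Savart fields and Alexander duality is classical for smooth domains \cite{CDG}. That finite-dimensional cohomology forces closed range is standard for Hilbert complexes \cite{BL}. The involution of Section~\ref{sec:coercive} is a variant of the one in \cite[Sec.~6]{SH} and of the test function in \cite{LS}.

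\subsection{Our contributions}
The simplification comes from reversing the order of the argument. In \cite{SH,HPS}, finite dimensionality is deduced from a compactness argument. We compute the cohomology first, using smooth forms away from $\Gamma$, and deduce the estimates from it.
\begin{itemize}
\item[$\triangleright$] One distributional identity gives the jump relations and shows that the surface potential is a cochain map (Lemma~\ref{lem:pot}).
\item[$\triangleright$] This map identifies the cohomology of the trace complex with the reduced de Rham cohomology of the open set $M$ (Proposition~\ref{prop:coh}). This step replaces the regular decomposition, the compact embedding, the closed-range lemma and the separate count of the kernels.
\item[$\triangleright$] One equivalent inner product then gives the G{\aa}rding inequality, the index, the kernel and an explicit stability constant (Proposition~\ref{prop:coercive}).
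\item[$\triangleright$] Consistency of the right-hand side follows from Green's formula, for interior and exterior problems alike (Proposition~\ref{prop:cons}).
\end{itemize}
No result of \cite{SH,SHK,HPS,CH1,CH2,LS} is used. We rely on the facts (F1)--(F3) below, which set up the spaces and inner products in the statement, and on textbook analysis and topology.

\section{Function spaces and traces}
Scalars are real; the complex case follows by complexification. Let $H(d,\Omega)$ and $H(\delta,\Omega)$ be the graph spaces of $d$ and $\delta$ in $L^2(\Omega)^8$, and let $H(\D,\Omega)$ be their intersection. We write $\Lloc$ for $\Lloc(\R^3)^8$, so its elements are square-integrable \emph{up to} $\Gamma$.

Let $\n$ be the unit normal pointing into $\Omega^+$ and $\gamma$ the restriction to $\Gamma$. Set $\gamma_n\mathbf W=\gamma\mathbf W\cdot\n$, $\gamma_\tau\mathbf W=\gamma\mathbf W\times\n$ and $\gamma_t\mathbf W=\n\times\gamma_\tau\mathbf W$. The traces and trace spaces of \cite{SH} are
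\begin{align*}
\gT U&:=(\gamma U_0,\gamma_t\mathbf U_1,\gamma_n\mathbf U_2),&
\HT&:=H^{1/2}(\Gamma)\times\mathbf H^{-1/2}(\curl_\Gamma,\Gamma)\times H^{-1/2}(\Gamma),\\
\gR U&:=(\gamma_n\mathbf U_1,\gamma_\tau\mathbf U_2,\gamma U_3),&
\HR&:=H^{-1/2}(\Gamma)\times\mathbf H^{-1/2}(\Div_\Gamma,\Gamma)\times H^{1/2}(\Gamma).
\end{align*}
These spaces are continuously and densely embedded in
\begin{align*}
\WT&:=H^{-1/2}(\Gamma)\times(\gamma_\tau\mathbf H^1(\Omega^-))'\times H^{-1/2}(\Gamma),\\
\WR&:=H^{-1/2}(\Gamma)\times(\gamma_t\mathbf H^1(\Omega^-))'\times H^{-1/2}(\Gamma).
\end{align*}
Here $\mathbf H^{-1/2}(\curl_\Gamma,\Gamma)$ consists of the $\mathbf b\in(\gamma_\tau\mathbf H^1(\Omega^-))'$ with $\curl_\Gamma\mathbf b\in H^{-1/2}(\Gamma)$ and carries the graph norm, and likewise for $\Div_\Gamma$. The surface differentials
\[
\dG b:=(0,\nabla_\Gamma b_0,\curl_\Gamma\mathbf b_1),\qquad
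\delta_\Gamma a:=(-\Div_\Gamma\mathbf a_1,\Curl_\Gamma a_2,0)
\]
are bounded on $\HT$ and $\HR$, respectively, and have square zero. The sign conventions are $\Curl_\Gamma u=\nabla_\Gamma u\times\n$ and $\curl_\Gamma\mathbf b=\Div_\Gamma(\mathbf b\times\n)$. The rotation
\[
\rot b:=(-b_2,\n\times\mathbf b_1,b_0)
\]
is an isomorphism $\WT\to\WR$ and $\HT\to\HR$, and $\delta_\Gamma\rot=-\rot\dG$.

Let $G(x):=(4\pi|x|)^{-1}$. We use the classical trace theorems and Green formulas \cite{GR,McLean,BCSh}, and the ellipticity of the single-layer operator, see \cite{McLean} and \cite[Sec.~4.1]{BCSc}, in the following form.
\begin{itemize}
\item[(F1)] Restrictions of $C_0^\infty(\R^3)^8$ are dense in $H(d,\Omega^\pm)$ and $H(\delta,\Omega^\pm)$. The traces extend to continuous surjections $\gT^\pm:H(d,\Omega^\pm)\to\HT$ and $\gR^\pm:H(\delta,\Omega^\pm)\to\HR$, and $\gT^\pm d=\dG\gT^\pm$.
\item[(F2)] The $L^2(\Gamma)$ product extends to a pairing $\pair{\cdot}{\cdot}$ on $\HR\times\HT$ that identifies $\HR$ with $\HT'$. For $U\in H(d,\Omega^\pm)$ and $V\in H(\delta,\Omega^\pm)$,
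\begin{equation}\label{eq:green}
\int_{\Omega^\pm}(dU\cdot V-U\cdot\delta V)=\mp\pair{\gR^\pm V}{\gT^\pm U}.
\end{equation}
\item[(F3)] With integrals read as dualities, the non-local forms
\[
\ip{a}{c}:=\int_\Gamma\!\int_\Gamma G(x-y)\,a(y)\cdot c(x)\,\mathrm d\sigma(y)\,\mathrm d\sigma(x),
\qquad \ip{b}{e}:=\ip{\rot b}{\rot e}
\]
are inner products on $\WR$ and $\WT$, respectively. Their norms, written $|\cdot|$, are equivalent to the norms of these spaces.
\end{itemize}
None of these facts concerns the range of $\dG$ or the topology of $\Gamma$.\footnote{In particular, the identification in (F2) needs no Hodge decomposition. If $\ell\in\HT'$ and $U$ is the Riesz representative of $\ell\circ\gT^-$ in $H(d,\Omega^-)$, then $\delta dU=-U$, and \eqref{eq:green} gives $\ell=\gR^-dU$.}

Jumps and averages are $[\gamma_\bullet]:=\gamma_\bullet^--\gamma_\bullet^+$ and $\{\gamma_\bullet\}:=\frac12(\gamma_\bullet^-+\gamma_\bullet^+)$. We omit the superscript when the two traces agree, as they do for $\gR$ on $H(\delta,\R^3)$. Traces of fields that are only locally in a graph space are defined with a cut-off.

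For $a\in\HR$ and $b\in\HT$, the distributions
\[
\gT'a:V\mapsto\pair{a}{\gT V},\qquad \gR'b:V\mapsto\pair{\gR V}{b}
\]
belong to $H^{-1}(\R^3)^8$ and are supported in $\Gamma$. By (F1) and (F2), they determine $a$ and $b$. For fields on $\R^3$, the symbols $d$ and $\delta$ denote distributional derivatives in $\R^3$, while $d_M$ denotes the derivative taken in $M$ only.

\begin{lemma}
If $U$ and $d_MU$ belong to $\Lloc$, then
\begin{equation}\label{eq:jump}
dU=d_MU-\gR'[\gT]U .
\end{equation}
If $b\in\HT$ and $V\in H(\delta,\Omega^-)$, then
\begin{equation}\label{eq:comm}
\pair{\gR^-\delta V}{b}=-\pair{\gR^-V}{\dG b}.\qquad\text{In particular,}\quad d\gR'b=-\gR'\dG b .
\end{equation}
\end{lemma}
\begin{proof}
For \eqref{eq:jump}, add the two formulas \eqref{eq:green} with $V\in C_0^\infty(\R^3)^8$. For \eqref{eq:comm}, write $b=\gT^-U$ and apply \eqref{eq:green} to the pairs $(U,\delta V)$ and $(dU,V)$. Both sides of the first identity equal $\int_{\Omega^-}dU\cdot\delta V$.
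\end{proof}

\section{Surface potentials}
Recall that for a compactly supported distribution $f$, the Newton potential $G*f$ solves $-\Delta(G*f)=f$ and is smooth wherever $f$ is. If $f\in H^{-1}(\R^3)$, then $G*f\in H^1_{\mathrm{loc}}(\R^3)$. Its gradient is $O(|x|^{-2})$ at infinity and so lies in $L^2(\R^3)$. The potentials of \cite[Sec.~4]{SH} are
\[
\LT a:=\D(G*\gT'a),\qquad \LR b:=-\D Sb,\qquad\text{where } Sb:=G*\gR'b .
\]
By \eqref{eq:comm} we have $dS=-S\dG$, and therefore
\begin{equation}\label{eq:split}
\LR b=S\dG b-\delta Sb .
\end{equation}

\begin{lemma}\label{lem:pot}
For $b\in\HT$, the field $\LR b$ is smooth in $M$, solves $\D\LR b=0$ there, and belongs to $H(\D,\Omega^\pm)$. Moreover,
\[
[\gR]\LR b=0,\qquad [\gT]\LR b=b,\qquad d_M\LR b=\LR\dG b .
\]
\end{lemma}
\begin{proof}
The field $U:=\LR b$ lies in $L^2(\R^3)^8$, is smooth in $M$, and satisfies $\D U=-\gR'b$. Applying \eqref{eq:split} to $b$ and to $\dG b$ gives $\delta U=\delta S\dG b=-\LR\dG b$. Hence $U\in H(\delta,\R^3)$, so $[\gR]U=0$, and
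\[
dU=\D U-\delta U=\LR\dG b-\gR'b .
\]
Restriction to $M$ gives $d_MU=\LR\dG b\in L^2$. Comparison with \eqref{eq:jump} gives $[\gT]U=b$.
\end{proof}

As observed in \cite[Sec.~5]{SH}, a relabelling exchanges $\sR$ and $\sT$. The symmetric involution $JU:=(U_3,-\mathbf U_2,-\mathbf U_1,U_0)$ and the rotation satisfy, by inspection,
\begin{equation}\label{eq:sym}
Jd=\delta J,\qquad \gR J=\rot\gT,\qquad \pair{\rot b}{e}=-\pair{\rot e}{b}.
\end{equation}
It follows that $\gT'\rot=-J\gR'$ and $\LT\rot=J\LR$. By Lemma~\ref{lem:pot}, $\LT a$ is then a solution of the Dirac equation in $H(\D,\Omega^\pm)$, with
\begin{equation}\label{eq:jumpT}
[\gT]\LT a=0,\qquad [\gR]\LT a=a .
\end{equation}

\section{Boundary integral equations}\label{sec:bie}
Problem $(\sR)$ asks for $U\in H(\D,\Omega^\pm)$ with $\D U=0$ and $\gR^\pm U=a$. Problem $(\sT)$ prescribes $\gT^\pm U=b$ instead. The bilinear forms of the first-kind operators $\gR\LR$ and $\gT\LT$, and the corresponding right-hand sides, are
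\begin{align*}
\BR(b,e)&:=\pair{\gR\LR b}{e},& \ell^\pm_\sR(e)&:=\pair{\mp\tfrac12a-\{\gR\}\LT a}{e},\\
\BT(a,c)&:=\pair{c}{\gT\LT a},& \ell^\pm_\sT(c)&:=\pair{c}{\mp\tfrac12b-\{\gT\}\LR b}.
\end{align*}
The boundary integral equations for the missing trace are $\BR(b,\cdot)=\ell^\pm_\sR$ and $\BT(a,\cdot)=\ell^\pm_\sT$. The lower sign gives the equations displayed in \cite[Secs.~5 and~9]{SH}. The compatibility conditions on the data are
\begin{align}
\pair{a}{\gT^\pm V}&=0\quad\text{for all $V\in H(\D,\Omega^\pm)$ with $\D V=0$, $\gR^\pm V=0$},\tag{CC$\sR$}\label{ccr}\\
\pair{\gR^\pm V}{b}&=0\quad\text{for all $V\in H(\D,\Omega^\pm)$ with $\D V=0$, $\gT^\pm V=0$}.\tag{CC$\sT$}\label{cct}
\end{align}

\begin{remark}[Symmetry]\label{rem:sym}
By \eqref{eq:sym} and $\LT\rot=J\LR$, we have $\BT(\rot b,\rot e)=-\BR(b,e)$. If the data are related by $a=\rot b$, then likewise $\ell^\pm_\sT(\rot e)=-\ell^\pm_\sR(e)$, and \eqref{cct} is equivalent to \eqref{ccr}. Also, $\rot$ preserves the non-local inner products and $\delta_\Gamma\rot=-\rot\dG$. Each statement below about $\BT$ is thus the image under $\rot$ of the statement about $\BR$, and we prove only the latter.
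\end{remark}

\begin{proposition}\label{prop:form}
For all $b,e\in\HT$ and $a,c\in\HR$,
\begin{equation}\label{eq:form}
\begin{aligned}
\BR(b,e)&=\ip{\dG b}{e}+\ip{b}{\dG e},\\
\BT(a,c)&=\ip{\delta_\Gamma a}{c}+\ip{a}{\delta_\Gamma c}.
\end{aligned}
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{eq:split} and \eqref{eq:comm},
\[
\BR(b,e)=\pair{\gR S\dG b}{e}+\pair{\gR Sb}{\dG e}.
\]
The distribution $\gR'b$ has surface density $(0,b_0\n,\n\times\mathbf b_1,b_2)$. Hence $\pair{\gR Sb}{e}=\ip{b}{e}$ whenever $b_0=0$ or $e_0=0$. This applies to both terms, because the first entries of $\dG b$ and $\dG e$ vanish.
\end{proof}

\section{Cohomology}\label{sec:coh}
Call a smooth field $U$ on $M$ \emph{closed} if $d_MU=0$, and \emph{exact} if $U=d_MW$ for a smooth field $W$ on $M$. No growth condition is imposed near $\Gamma$ or at infinity. The reduced de Rham cohomology $\widetilde H(M)$, summed over all degrees, is the space of closed fields modulo exact fields and the constants $(\kappa,0,0,0)$, $\kappa\in\R$.

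Alexander duality \cite[Cor.~3.45]{Hatcher} states that $\widetilde H_k(S^3\setminus K)\cong\widetilde H^{2-k}(K)$ for every compact, locally contractible, nonempty proper subset $K$ of $S^3$. Take $K=\Gamma\cup\{\infty\}$, whose reduced cohomology is the cohomology of the compact surface $\Gamma$. By de Rham's theorem,
\begin{equation}\label{eq:alex}
\dim\widetilde H(M)=\beta_0(\Gamma)+\beta_1(\Gamma)+\beta_2(\Gamma)<\infty .
\end{equation}
In order to take traces, we need representatives and primitives that are square-integrable up to $\Gamma$. We obtain them by pushing each side of $\Gamma$ into itself.

\begin{lemma}\label{lem:push}
\textup{(a)} Every class in $\widetilde H(M)$ has a representative in $\Lloc$.

\textup{(b)} Every exact field in $\Lloc$ equals $d_MW$ for some $W\in\Lloc$ that is smooth in $M$.
\end{lemma}
\begin{proof}
Cover $\Gamma$ by finitely many balls $B(p_j,r_j)$ such that, within $B(p_j,2r_j)$, the surface $\Gamma$ is a graph in the direction of a unit vector $u_j$, with $\Omega^+$ above it and $\Omega^-$ below it. Choose $0\le\chi_j\in C_0^\infty(B(p_j,r_j))$ with $\sum_j\chi_j>0$ on $\Gamma$. After multiplication by a small constant, $\sum_j\chi_j<\min_jr_j$ and $\sum_j|\nabla\chi_j|\le\frac12$. Put
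\[
v:=\sum_j\chi_ju_j,\qquad \phi_t(x):=x\pm tv(x)\quad\text{for }x\in\Omega^\pm,\ 0\le t\le1 .
\]
We claim that
\begin{equation}\label{eq:push}
x\pm tv(x)\in\Omega^\pm\qquad\text{for all }x\in\overline{\Omega^\pm},\ 0<t\le1 .
\end{equation}
Indeed, start at $x$ and take the steps $\pm t\chi_j(x)u_j$ one after another. If the $j$th step is nonzero, then the whole path lies in $B(p_j,2r_j)$, so this step carries a point of $\overline{\Omega^\pm}$ into $\Omega^\pm$. If all steps vanish, then $x\notin\Gamma$. This proves \eqref{eq:push}.

Thus $\phi_t$ is a smooth homotopy of maps $M\to M$ starting at the identity. For closed $U$, the homotopy formula for differential forms \cite[Ch.~17]{Lee} reads
\begin{equation}\label{eq:hom}
U=\phi_1^*U-d_MhU,\qquad
(hU)_x:=\int_0^1U_{\phi_t(x)}\bigl(\pm v(x),\phi_t'(x)\,\cdot\,,\dots,\phi_t'(x)\,\cdot\,\bigr)\,\mathrm dt .
\end{equation}
By \eqref{eq:push}, $\phi_1$ sends bounded subsets of $M$ into compact subsets of $M$. Hence $\phi_1^*W\in\Lloc$ for \emph{every} smooth field $W$ on $M$. In particular, $\phi_1^*U$ is a representative as required in (a).

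For (b), let $U=d_MW\in\Lloc$. Then $U=d_M(\phi_1^*W-hU)$ by \eqref{eq:hom}. The maps $\phi_t$ are injective, move points by a bounded distance, and satisfy $\|\phi_t'-I\|\le\frac12$. So the integrand in \eqref{eq:hom} is bounded by a multiple of $|U\circ\phi_t|$. By a change of variables, $U\circ\phi_t$ is bounded in $L^2$ of any ball, uniformly in $t$. Therefore $hU\in\Lloc$.
\end{proof}

\begin{proposition}\label{prop:coh}
The potential $\LR$ induces an isomorphism $\ker\dG/\ran\dG\to\widetilde H(M)$.
\end{proposition}
\begin{proof}
The induced map is well defined because $d_M\LR=\LR\dG$.

\emph{Injectivity.} Suppose that $\LR b=d_MW+(\kappa,0,0,0)$. By Lemma~\ref{lem:push}(b) we may take $W\in\Lloc$. Constants have no jump, so
\[
b=[\gT]\LR b=[\gT]d_MW=\dG[\gT]W .
\]

\emph{Surjectivity.} Represent a class by $U\in\Lloc$ and put $b:=[\gT]U$. Then $\dG b=[\gT]d_MU=0$. The field $F:=U-\LR b$ is closed and $[\gT]F=0$, so $dF=0$ in all of $\R^3$ by \eqref{eq:jump}. Take $\chi\in C_0^\infty(\R^3)$ equal to $1$ near $\Gamma$. The field $W:=\delta\,G*(\chi F)$ is smooth in $M$, and $d\delta+\delta d=-\Delta$ gives
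\[
F-dW=(1-\chi)F+\delta\,G*(d\chi\wedge F).
\]
The left side is annihilated by $d$, and the right side is smooth in $\R^3$. By the Poincar\'e lemma in $\R^3$, this field is a constant plus an exact field. Hence $U$ and $\LR b$ define the same class.
\end{proof}

\section{T-coercivity}\label{sec:coercive}
From now on, orthogonality refers to $\ip{\cdot}{\cdot}$. Define
\[
\K:=\ker\dG\cap(\ran\dG)^\perp,\qquad \mathfrak C:=\HT\cap(\ker\dG)^\perp,\qquad \|b\|^2:=|b|^2+|\dG b|^2 .
\]

\begin{lemma}\label{lem:hodge}
Every $b\in\HT$ has a unique decomposition
\begin{equation}\label{eq:hodge}
b=\dG w+z+u,\qquad w,u\in\mathfrak C,\quad z\in\K,
\end{equation}
and its three terms are orthogonal. The space $\K$ is isomorphic to $\widetilde H(M)$. The norm $\|\cdot\|$ is equivalent to that of $\HT$, and there is a constant $C_P\ge1$ for which the Poincar\'e inequality
\begin{equation}\label{eq:poincare}
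\|u\|\le C_P|\dG u|\qquad\text{for all }u\in\mathfrak C
\end{equation}
holds.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:coh} and \eqref{eq:alex}, the range of the bounded operator $\dG:\HT\to\ker\dG$ has finite codimension. By the open mapping theorem, it is therefore closed in $\HT$. Its elements satisfy $b_0=0$ and $\curl_\Gamma\mathbf b_1=0$, so $|\cdot|$ and $\|\cdot\|_{\HT}$ are equivalent on it by (F3). Hence $\ran\dG$ is closed in $\WT$, and so is its finite-dimensional extension $\ker\dG$. Orthogonal projection in $\WT$ gives
\[
\HT=\ran\dG\oplus\K\oplus\mathfrak C,\qquad \K\cong\ker\dG/\ran\dG .
\]
The map $\dG:\mathfrak C\to\ran\dG$ is a continuous bijection between closed subspaces of $\HT$. This yields \eqref{eq:hodge} and $\|u\|_{\HT}\lesssim|\dG u|$ on $\mathfrak C$, hence \eqref{eq:poincare}. Finally, as $\dim\K<\infty$,
\[
\|b\|_{\HT}\lesssim|\dG w|+|z|+|\dG u|\lesssim\|b\|\lesssim\|b\|_{\HT}.\qedhere
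\]
\end{proof}

We equip $\HT$ with $\|\cdot\|$ and $\HT'=\HR$ with the dual norm $\|\cdot\|_*$. In terms of \eqref{eq:hodge}, put
\[
Pb:=z,\qquad \Xi b:=\dG u+z+w,\qquad \mathcal A(b,e):=\BR(b,e)+\ip{Pb}{e}.
\]
Thus $P$ has finite rank, and $\Xi$ is the involution that exchanges $w$ and $u$.

\begin{proposition}\label{prop:coercive}
The involution $\Xi$ is bounded, and
\begin{equation}\label{eq:garding}
\BR(b,\Xi b)+|Pb|^2\ge C_P^{-2}\|b\|^2\qquad\text{for all }b\in\HT .
\end{equation}
For each $\ell\in\HT'$ there is exactly one $x\in\HT$ with $\mathcal A(x,\cdot)=\ell$, and $\|x\|\le C_P^2\|\ell\|_*$.
\end{proposition}
\begin{proof}
Decompose $b$ and $b'$ as in \eqref{eq:hodge}. By \eqref{eq:form} and orthogonality,
\[
Q(b,b'):=\mathcal A(b,\Xi b')=\ip{\dG w}{\dG w'}+\ip{z}{z'}+\ip{\dG u}{\dG u'}.
\]
Since $\|b\|^2=|\dG w|^2+|z|^2+\|u\|^2$, inequality \eqref{eq:poincare} gives $C_P^{-2}\|b\|^2\le Q(b,b)\le\|b\|^2$. So $Q$ is an equivalent inner product on $\HT$, for which $\Xi$ is an isometry. This proves the first assertion.

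The equation $\mathcal A(x,\cdot)=\ell$ is equivalent to $Q(x,\cdot)=\ell\circ\Xi$, which has exactly one solution by the Riesz representation theorem. It satisfies $Q(x,x)=\ell(\Xi x)\le C_P\|\ell\|_*\,Q(x,x)^{1/2}$. Hence $\|x\|\le C_P\,Q(x,x)^{1/2}\le C_P^2\|\ell\|_*$.
\end{proof}

\section{Surface Dirac operators}
We can now collect the results of \cite[Secs.~6--8]{SH}.

\begin{theorem}\label{thm:dirac}
Equip $\WT$ and $\WR$ with the non-local inner products.
\begin{enumerate}
\item[\textup{(i)}] The operators $\dG$ and $\delta_\Gamma$, with domains $\HT$ and $\HR$, are closed and densely defined in $\WT$ and $\WR$, so they define Hilbert complexes. The forms $\BR$ and $\BT$ are the bilinear forms \eqref{eq:form} of the surface Dirac operators $\dG+\dG^*$ and $\delta_\Gamma+\delta_\Gamma^*$.
\item[\textup{(ii)}] The operators $\gR\LR:\HT\to\HR$ and $\gT\LT:\HR\to\HT$ satisfy generalized G{\aa}rding inequalities, namely \eqref{eq:garding} and its image under $\rot$. They are Fredholm of index zero.
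\item[\textup{(iii)}] Their kernels are $\K=\ker\dG\cap\ker\dG^*$ and $\rot\K=\ker\delta_\Gamma\cap\ker\delta_\Gamma^*$. Both have dimension $\beta_0(\Gamma)+\beta_1(\Gamma)+\beta_2(\Gamma)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) By Lemma~\ref{lem:hodge}, $\HT$ is complete in the graph norm, so $\dG$ is closed. The rest is Proposition~\ref{prop:form}.

(ii) By \eqref{eq:form} and Proposition~\ref{prop:coercive}, $\mathcal A$ induces an isomorphism $\HT\to\HR$. It differs from $\gR\LR$ by an operator of finite rank.

(iii) By \eqref{eq:form}, $\K$ lies in the kernel. Conversely, if $b$ lies in the kernel, then so does $b-Pb$, which vanishes by \eqref{eq:garding}. The dimension is given by Lemma~\ref{lem:hodge} and \eqref{eq:alex}.
\end{proof}

\begin{remark}
Let $\psi$ and $\Psi$ be the scalar and vector single-layer potentials. Written in components, the conditions $\dG b=0$ and $b\perp\ran\dG$ are
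\[
\nabla_\Gamma b_0=0,\quad \curl_\Gamma\mathbf b_1=0,\quad
\Div_\Gamma\gamma_\tau\Psi(\n\times\mathbf b_1)=0,\quad \Curl_\Gamma\gamma\psi(b_2)=0 .
\]
This is the description of the kernel in \cite[Sec.~7]{SH}.
\end{remark}

\section{Solvability}
It remains to relate the right-hand side to the compatibility condition.

\begin{proposition}\label{prop:cons}
If $a\in\HR$ satisfies \eqref{ccr} in $\Omega^\pm$, then $\ell_\sR^\pm$ vanishes on $\K$.
\end{proposition}
\begin{proof}
Let $z\in\K$, and put $U:=\LT a$ and $V:=\LR z$. Both fields solve the Dirac equation on either side of $\Gamma$, and $\gR V=0$ by Theorem~\ref{thm:dirac}(iii). Subtracting \eqref{eq:green} for $(V,U)$ from \eqref{eq:green} for $(U,V)$ therefore gives
\[
\pair{\gR^-U}{\gT^-V}=0=\pair{\gR^+U}{\gT^+V}.
\]
By \eqref{eq:jumpT}, $\ell_\sR^\pm=-\gR^\mp U$. Since $z=[\gT]V$ and $a=[\gR]U$, we obtain
\[
\ell^\pm_\sR(z)=-\pair{\gR^\mp U}{\gT^-V-\gT^+V}=\pm\pair{\gR^\mp U}{\gT^\pm V}=\pair{a}{\gT^\pm V}.
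\]
The last pairing vanishes by \eqref{ccr}.
\end{proof}

The following theorem contains the one in \cite[Sec.~9]{SH}, with an explicit constant.

\begin{theorem}\label{thm:solv}
For every $\ell\in\HT'$, and in particular for $\ell=\ell^\pm_\sR$, the mixed problem
\begin{equation}\label{eq:mixed}
\begin{aligned}
\BR(b,e)+\ip{p}{e}&=\ell(e)&&\text{for all }e\in\HT,\\
\ip{z}{b}&=0&&\text{for all }z\in\K
\end{aligned}
\end{equation}
has exactly one solution $(b,p)\in\HT\times\K$. With the Poincar\'e constant of \eqref{eq:poincare},
\[
\bigl(\|b\|^2+\|p\|^2\bigr)^{1/2}\le C_P^2\,\|\ell\|_* .
\]
If $\ell=\ell^\pm_\sR$ and $a$ satisfies \eqref{ccr}, then $p=0$, and $b$ is the only solution of $\BR(b,\cdot)=\ell^\pm_\sR$ that is orthogonal to $\K$.

The same statements hold for $\BT$ on $\HR$, with $\delta_\Gamma$, $\rot\K$, $\ell^\pm_\sT$ and \eqref{cct} in place of $\dG$, $\K$, $\ell^\pm_\sR$ and \eqref{ccr}, and with the same constant.
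\end{theorem}
\begin{proof}
The map $x\mapsto(b,p):=(x-Px,Px)$ is a bijection from $\HT$ onto the pairs in $\HT\times\K$ with $b\perp\K$, and $\|x\|^2=\|b\|^2+\|p\|^2$. Under it, \eqref{eq:mixed} becomes $\mathcal A(x,\cdot)=\ell$. Proposition~\ref{prop:coercive} gives existence, uniqueness and the estimate. Taking $e=p$ in \eqref{eq:mixed} gives $|p|^2=\ell(p)$. So $p=0$ whenever $\ell$ vanishes on $\K$, and Proposition~\ref{prop:cons} applies. Remark~\ref{rem:sym} gives the statements for $\BT$.
\end{proof}

\begin{remark}
In \cite[Sec.~9]{SH} the two multiplier terms are written with duality brackets, although both arguments lie in the same trace space. We have read them as the non-local inner product, as in the framework of \cite{LS} invoked there. Well-posedness does not depend on this reading. Replace that product in \eqref{eq:mixed} by any bounded bilinear form $m$ on $\K\times\HT$ that is positive definite on $\K$. Testing with $e\in\K$ determines $p$, and $p=0$ for compatible data. Then $\ell-m(p,\cdot)$ vanishes on $\K$, so the proof above determines $b$ up to an element of $\K$, which the constraint fixes.
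\end{remark}

\section{Conclusion}
The results of \cite{SH} considered here follow from two properties of the surface potential: it commutes with the differentials, and its jump is the identity. Once the trace spaces are in place, the geometry of $\Gamma$ enters only through the inclusion \eqref{eq:push}, and its topology only through Alexander duality. The Hodge decomposition and the Poincar\'e inequality of the trace complex are obtained along the way. As in \cite{SH}, no quantitative bound on $C_P$ is provided.

\begin{thebibliography}{99}

\bibitem{BL} J.~Br\"uning and M.~Lesch, \emph{Hilbert complexes}, J. Funct. Anal., 108 (1992), pp.~88--132.

\bibitem{Buffa} A.~Buffa, \emph{Hodge decompositions on the boundary of nonsmooth domains: the multi-connected case}, Math. Models Methods Appl. Sci., 11 (2001), pp.~1491--1503.

\bibitem{BCSc} A.~Buffa, M.~Costabel, and C.~Schwab, \emph{Boundary element methods for Maxwell's equations on non-smooth domains}, Numer. Math., 92 (2002), pp.~679--710.

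\bibitem{BCSh} A.~Buffa, M.~Costabel, and D.~Sheen, \emph{On traces for $\mathbf H(\mathbf{curl},\Omega)$ in Lipschitz domains}, J. Math. Anal. Appl., 276 (2002), pp.~845--867.

\bibitem{CDG} J.~Cantarella, D.~DeTurck, and H.~Gluck, \emph{Vector calculus and the topology of domains in 3-space}, Amer. Math. Monthly, 109 (2002), pp.~409--442.

\bibitem{CH1} X.~Claeys and R.~Hiptmair, \emph{First-kind boundary integral equations for the Hodge--Helmholtz operator}, SIAM J. Math. Anal., 51 (2019), pp.~197--227.

\bibitem{CH2} X.~Claeys and R.~Hiptmair, \emph{First-kind Galerkin boundary element methods for the Hodge--Laplacian in three dimensions}, Math. Methods Appl. Sci., 43 (2020), pp.~4974--4994.

\bibitem{Costabel} M.~Costabel, \emph{Boundary integral operators on Lipschitz domains: elementary results}, SIAM J. Math. Anal., 19 (1988), pp.~613--626.

\bibitem{EG} A.~Ern and J.-L.~Guermond, \emph{Mollification in strongly Lipschitz domains with application to continuous and discrete de Rham complexes}, Comput. Methods Appl. Math., 16 (2016), pp.~51--75.

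\bibitem{GR} V.~Girault and P.-A.~Raviart, \emph{Finite Element Methods for Navier--Stokes Equations}, Springer, Berlin, 1986.

\bibitem{Hatcher} A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press, Cambridge, 2002.

\bibitem{HPS} R.~Hiptmair, D.~Pauly, and E.~Schulz, \emph{Traces for Hilbert complexes}, J. Funct. Anal., 284 (2023), 109905.

\bibitem{Lee} J.~M.~Lee, \emph{Introduction to Smooth Manifolds}, 2nd ed., Springer, New York, 2013.

\bibitem{LS} P.~Leopardi and A.~Stern, \emph{The abstract Hodge--Dirac operator and its stable discretization}, SIAM J. Numer. Anal., 54 (2016), pp.~3258--3279.

\bibitem{MS} R.~C.~MacCamy and E.~Stephan, \emph{Solution procedures for three-dimensional eddy current problems}, J. Math. Anal. Appl., 101 (1984), pp.~348--379.

\bibitem{McLean} W.~McLean, \emph{Strongly Elliptic Systems and Boundary Integral Equations}, Cambridge University Press, Cambridge, 2000.

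\bibitem{MMS} D.~Mitrea, M.~Mitrea, and M.-C.~Shaw, \emph{Traces of differential forms on Lipschitz domains, the boundary de Rham complex, and Hodge decompositions}, Indiana Univ. Math. J., 57 (2008), pp.~2061--2095.

\bibitem{SH} E.~Schulz and R.~Hiptmair, \emph{First-kind boundary integral equations for the Dirac operator in 3D Lipschitz domains}, arXiv:2012.11994 (2020).

\bibitem{SHK} E.~Schulz, R.~Hiptmair, and S.~Kurz, \emph{Boundary integral exterior calculus}, J. Eur. Math. Soc. (2025), doi:10.4171/JEMS/1621.

\end{thebibliography}
\end{document}
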